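# The nilpotent Deligne–Simpson problem for orthogonal Lie algebras of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all sufficiently large $N$, we determine which tuples of nilpotent orbits in $\mathfrak{so}_N$ contain an irreducible tuple of matrices with sum zero. The ranks must add up to at least $2N$, and the tuple must avoid an explicit list of series. Several of these series are invisible both to the dimension count and to the corresponding problem for $\mathfrak{gl}_N$. They arise from equivariant orthogonal bundles of rank three and four on the projective plane.

## 1. Introduction

### 1.1. Background

The Deligne–Simpson problem asks which tuples of conjugacy classes contain an irreducible tuple with product one [Si]. Its additive version asks for sum zero, that is, for an irreducible Fuchsian system with prescribed residue classes. For $\mathrm{GL}_N$ the additive problem was solved in [CB2], and the multiplicative one in [CBS, CBH, Sh].

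The nilpotent case goes back to Kostov [Ko]. In $\mathfrak{gl}_N$ a solution exists when the ranks add up to at least $2N$, apart from some series attached to $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$. This case is closely related to parabolic Hitchin systems on $\mathbb P^1$ [We].

For other reductive groups the problem is posed in [He, §6]. For nilpotent orbits of classical groups, Alekseev [Al] proves a necessary rank condition and classifies the data of expected dimension zero. He points out that the additive problem is open outside type A. We solve its nilpotent case in types B and D, in all large ranks.

### 1.2. Main results

We work over $\mathbb C$, with $N\ge3$. A partition is *orthogonal* if its even parts have even multiplicity. A tuple $(\mu^1,\dots,\mu^k)$ of orthogonal partitions of $N$ is *solvable* if there are nilpotent $A_i\in\mathfrak{so}_N$ of Jordan type $\mu^i$ with $\sum A_i=0$ and no common proper nonzero invariant subspace. We reorder tuples and insert trivial partitions $[1^N]$ freely.

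Put $r_i^{(j)}=\operatorname{rk}A_i^j$, $r_i=r_i^{(1)}$ and $t=\sum_{i\ge4}r_i$. Each ordering of the tuple has five *levels*:

$$
\begin{aligned}
W_{\tilde D_4}&=\textstyle\sum_{i\le4}r_i^{(2)}+2\sum_{i\ge5}r_i, &
W_{\tilde E_6}&=r_1^{(3)}+r_2^{(3)}+r_3^{(3)}+3t,\\
W_{\tilde E_7}&=2r_1^{(2)}+r_2^{(4)}+r_3^{(4)}+4t, &
W_{\tilde E_8}&=3r_1^{(2)}+2r_2^{(3)}+r_3^{(6)}+6t,\\
W_{D_\infty}&=r_1^{(2)}+r_2^{(2)}+2t.
\end{aligned}
$$

An exponent $*$ below is the multiplicity, possibly zero, that gives an orthogonal partition of $N$.

**Definition 1.1.** A tuple is *exceptional* if, in some ordering, one of the following holds.

- **(E1)** $W_{\tilde E_6}=0$, or one of the other four levels is at most $2$.
- **(E2)** It occurs in Table 1, with $N$ in the stated residue class. One may replace $3^3$ by $5$ in rows 1 and 3, and $7^3$ by $9$ in rows 9, 10 and 12.
- **(E3)** It is one of the following, where $p\ge p'$:
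  - $[3^2,2^*],[3^2,2^*],[p,p']$ with $p-p'\le4$;
  - $[3^4,2^*],[2^*],[p,p']$ with $p-p'\le10$;
  - $\nu,[2^*],[p,p']$ with $\nu=[4^2,2^*]$ or $[5,3,2^*]$, and $p-p'\le6$;
  - $[2^*],[2^*],[p,p],\nu$ with $\nu=[2^2,1^*]$ or $[3,1^*]$.

**Table 1.** The last two columns are used in §4.2.

| | Partitions | $N$ | $c_2$ | $c$ |
|---|---|---|---|---|
|1|$[2^*],[2^*],[2^*],[3^3,2^*,1^3]$|4 mod 8|$4N$|0|
|2|$[3,2^*,1],[3,2^*,1],[3,2^*,1],[2^*]$|4 mod 8|$4N$|0|
|3|$[2^*,1],[2^*,1],[2^*,1],[3^3,2^*]$|5 mod 8|$4N$|1|
|4|$[3,2^*],[3,2^*],[3,2^*],[2^*,1^3]$|3 mod 8|$4N$|−1|
|5|$[2^*],[5^2,4^*,3^2],[5,4^*,3]$|8 mod 16|$12N$|0|
|6|$[3,2^*,1],[5,4^*,3],[4^*]$|8 mod 16|$12N$|0|
|7|$[2^*,1],[5^2,4^*,3],[5,4^*]$|13 mod 16|$12N+4$|16|
|8|$[3,2^*],[5,4^*,3^2],[4^*,3]$|3 mod 16|$12N-4$|−16|
|9|$[2^*],[3^*],[7^3,6^*,5^3]$|12 mod 24|$20N$|0|
|10|$[2^*],[3^*],[7^3,6^*,3]$|12 mod 24|$20N+4$|1|
|11|$[3,2^*,1],[3^*],[6^*]$|12 mod 24|$20N$|0|
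|12|$[2^*,1],[3^*],[7^3,6^*]$|21 mod 24|$20N+16$|49|
|13|$[3,2^*],[3^*],[6^*,5^3]$|3 mod 24|$20N-16$|−49|
|14|$[3,2^*],[3^*],[6^*,3]$|3 mod 24|$20N-12$|−48|

**Theorem 1.2** (Propositions 4.3, 4.5, 4.7 and §6).

1. For every $N$, a solvable tuple satisfies $\sum r_i\ge2N$ and is not exceptional.
2. There is an absolute constant $N_0$ such that the converse holds for all $N\ge N_0$ and all $k$.

Along the series (E2) and (E3), the expected dimension tends to infinity and the $\mathfrak{gl}_N$ problem is solvable. So these two conditions together do not imply solvability in $\mathfrak{so}_N$.

The theorem also decides the version in which irreducibility means lying in no proper parabolic subalgebra, and it has a multiplicative consequence.

**Corollary 1.3.**

1. A solution with no nonzero invariant isotropic subspace exists exactly when the tuple is solvable, or becomes solvable after a part $1$ is deleted from every partition.
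2. If $N\ge N_0$, $\sum r_i\ge2N$ and the tuple is not exceptional, then $\mathrm{SO}_N$ contains an irreducible tuple of unipotent matrices of types $\mu^i$ with product one.

We do not compute $N_0$. Some threshold is needed: $([2^{14}],[3^8,2^2],[7^4])$ is not exceptional, but it has expected dimension zero and is not solvable. We also do not decide the multiplicative problem for exceptional tuples.

The proof has two ingredients. Solutions are built by deforming direct sums, in the spirit of the local quiver method of Le Bruyn and Crawley-Boevey [LB, CB3]. For the obstructions, a solution of level $W$ is turned into an equivariant orthogonal bundle of rank $W$ on $\mathbb P^2$. When $W=3$ or $4$, such a bundle comes from bundles of rank two, to which the theory for $\mathfrak{gl}_n$ applies.

## 2. Preliminaries

### 2.1. The star-shaped graph

Let $Q$ be the tree with central vertex $0$ and infinite legs $(i,1),(i,2),\dots$ for $i\ge1$. A vertex is *even* or *odd* according to its distance from $0$. Let $C$ be the Cartan matrix. For finitely supported vectors put
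$$(\alpha,\beta)=\alpha\cdot C\beta,\qquad q(\alpha)=\tfrac12(\alpha,\alpha),\qquad b(\alpha)=-C\alpha .$$

We identify a tuple with the vector $\alpha_0=N$, $\alpha_{(i,j)}=r_i^{(j)}$. Then $b_{(i,j)}$ is the multiplicity of $j$ in $\mu^i$, and $b_0=\sum r_i-2N$. The partitions are orthogonal exactly when $\alpha$ is even at the odd vertices. If also $b_0\ge0$, we call $\alpha$ *admissible*. For fixed $N$, the coordinatewise order is the dominance order.

A partition is *balanced* if its parts differ by at most one. It is the smallest partition of its rank, and it is orthogonal when that rank is even.

A *diagram* is a subgraph $\Delta\subset Q$ of type $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$ or $D_\infty$. Let $\delta$ be its minimal positive null vector, which is $(1,1,2,2,\dots)$ for $D_\infty$. For $v\in\Delta$ put
$$\rho^\infty_v=\sum_{u\sim v,\ u\notin\Delta}\alpha_u,\qquad \rho^0_v=b_v(\alpha).$$
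Then $\rho^0=\rho^\infty-C_\Delta(\alpha|_\Delta)$, and the levels of §1.2 are
$$W_\Delta(\alpha)=\delta\cdot\rho^\infty=\delta\cdot\rho^0 .$$

Let $s(\alpha)=\sum_{v\text{ even}}\alpha_v-\sum_{v\text{ odd}}\alpha_v$ and $d(\alpha)=s(\alpha)-q(\alpha)$. Odd vertices have valence two, so
$$2s(\alpha)=-\sum_{v\text{ even}}b_v,\qquad 2d(\alpha)=\sum_v\alpha_vb_v-\sum_{v\text{ even}}b_v. \tag{2.1}$$
One has $d(\delta)=0$ for $\tilde E_6$, and $d(\delta)=-2$ for the other affine diagrams.

### 2.2. Orthogonal modules

A *module* means a finite-dimensional module over the preprojective algebra of a graph. Write $S_v$ for the one-dimensional module at $v$.

**Theorem 2.1** ([CB1, Theorems 1.2, 1.3, 8.1]). Let $\eta\neq0$ be a dimension vector on a loop-free graph, not a coordinate vector. If a simple module of dimension $\eta$ exists, then $\eta$ has connected support, $b(\eta)\ge0$, and the simple modules form a variety of dimension $2-2q(\eta)$. Conversely, connected support and $b(\eta)\ge0$ imply that a simple module exists, except in the following cases, where none does.

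- (I) The support is affine and $\eta=m\delta$ with $m\ge2$.
- (II) The support has a separating edge with $\eta=1$ at both ends.
- (III) A separating edge joins a vertex with $\eta=1$ to an extending vertex of an affine graph. That graph is one whole side, and $\eta=m\delta$ on it, with $m\ge2$.

In case (II) neither side $K$ is a Dynkin diagram, because $0\ge(\eta,\eta|_K)=2q(\eta|_K)-1$. In particular (II) does not occur on $Q$.

An *orthogonal module* on $Q$ consists of spaces $X_v$ with nondegenerate forms, symmetric at even vertices and symplectic at odd ones. Each edge carries a map from its even end to its odd end, and the adjoint map in the other direction. The relations are $\sum_{u\sim v}x_{vu}x_{uv}=0$.

These modules form the zero fibre of the moment map $\Phi$ for $G=\prod\mathrm O(X_v)\times\prod\mathrm{Sp}(X_u)$ acting on the symplectic space $\mathbf M=\bigoplus_{\rm edges}X_v\otimes X_u$. We have $d(\alpha)=\dim\mathbf M-2\dim G$. Closed orbits correspond to semisimple modules. Among them, the simple modules are those with stabilizer $\{\pm1\}$.

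Transposing the maps, with a sign on one direction of each edge, defines a duality $U\mapsto U^\vee$. The module $U\oplus U^\vee$ is always orthogonal. A simple self-dual module is either orthogonal or *symplectic*, meaning that the two kinds of forms are interchanged. These two loci, when nonempty, have dimensions $-q+s$ and $-q-s$.

**Lemma 2.2.** A tuple $\alpha$ is solvable exactly when there is a simple orthogonal module of dimension $\alpha$. In that case $\alpha$ is admissible and $d(\alpha)>0$.

*Proof.* Given a solution, put $X_{(i,j)}=\operatorname{im}A_i^j$, with the form $(A_i^ja,A_i^ja')\mapsto\langle a,A_i^ja'\rangle$. Use $A_i$ and the inclusions as maps, rescaled to correct the signs. Conversely, in a simple module the outward maps on each leg are surjective and the inward maps are injective. Hence the loops at $0$ have the required Jordan types. Simplicity corresponds to irreducibility as in [CB2].

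Admissibility follows from Theorem 2.1. Scaling all maps moves a simple module towards the origin of the affine quotient, so $d(\alpha)>0$. ∎

The next argument is due to Kostov for $\mathfrak{gl}_N$.

**Lemma 2.3.** If $\alpha$ is solvable and $\alpha'\ge\alpha$ is a tuple with the same $N$, then $\alpha'$ is solvable.

*Proof.* At an irreducible solution, the map $(g_i)\mapsto\sum g_iA_ig_i^{-1}$ is a submersion onto $\mathfrak{so}_N$. There are elements $A_i'$ of the larger types arbitrarily close to $A_i$. The perturbed map still takes the value $0$ near the identity, and irreducibility is an open condition. ∎

**Lemma 2.4.** The triple $\alpha=([2^2,1^3],[7],[7])$ is solvable.

*Proof.* The null cone in $\Phi^{-1}(0)$ is isotropic. Indeed, each component $Z$ is swept out under $G$ by its intersection with the positive weight space $\mathbf M^+$ of a one-parameter subgroup. At a general point $z$ of this intersection, $T_zZ=\mathfrak gz+T_z(Z\cap\mathbf M^+)$. The space $\mathbf M^+$ is isotropic, and $\mathfrak gz$ is orthogonal to $T_zZ$.

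Here $d(\alpha)=2$, so $\dim\Phi^{-1}(0)>\frac12\dim\mathbf M$. Thus some semisimple orthogonal module of dimension $\alpha$ has a simple summand $Y$ other than the $S_v$. Put $\beta=\dim Y$.

If $2\beta\le\alpha$, then $b_0(\beta)\le1+2(\beta_0-1)-2\beta_0<0$, which is impossible. So $Y$ is self-dual of multiplicity one, hence orthogonal. Now $b_0(\beta)\ge0$ forces $\beta=\alpha$ or $\beta=([2^2,1],[5],[5])$. The latter has $d=0$. ∎

## 3. Gluing Simple Modules

### 3.1. Symplectic slices

Let $X$ be a semisimple orthogonal module with stabilizer $H$, and let $\mathbf N=(\mathfrak gX)^\perp/\mathfrak gX$. By the symplectic slice theorem [Lo], a saturated analytic neighbourhood of the orbit in $\Phi^{-1}(0)$ is isomorphic to one in $G\times^H\Phi_{\mathbf N}^{-1}(0)$. This gives the following criterion.

> **(S)** If $\Phi_{\mathbf N}^{-1}(0)$ contains a closed $H$-orbit with stabilizer $\{\pm1\}$, then there is a simple orthogonal module of dimension $\dim X$.

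As a virtual $H$-module, $\mathbf N=\mathbf M-2\mathfrak g+2\mathfrak h$. In particular, let $Y,Z$ be simple factors of $X$ with $Y\not\cong Z,Z^\vee$. The tensor product of their multiplicity spaces occurs $-(\dim Y,\dim Z)$ times in $\mathbf N$.

**Lemma 3.1.** Let $U$ be a simple module of dimension $\eta$, not one of the $S_v$.

1. If $d(\eta)\ge2$, then $2\eta$ is solvable.
2. Let $\beta\ne\eta$ be the dimension of a simple orthogonal module $Y$, and put $h=-(\beta,\eta)$. If $h\ge4$, or if $h\ge2$ and $U\not\cong U^\vee$, then $\beta+2\eta$ is solvable.
3. A sum of solvable vectors is solvable.

*Proof.* (1) Since $q(\eta)\le0$, $s(\eta)\le0$ and $d(\eta)\ge2$, both $-q\pm s$ are smaller than $2-2q$. So we may choose $U\not\cong U^\vee$. For $X=U\oplus U^\vee$ we have $H=\mathbb C^*$, and the weight spaces of weights $\pm2$ in $\mathbf N$ have dimension $d(\eta)$. Take a nonzero vector in each, with pairing zero, and apply (S).

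(2) Take $X=Y\oplus U\oplus U^\vee$. If $U\not\cong U^\vee$, argue as in (1) with the weights $\pm1$. Otherwise $H=\{\pm1\}\times H'$, where $H'$ is $\mathrm O_2$ or $\mathrm{Sp}_2$. The slice contains $\operatorname{Hom}(\mathbb C^2,F)$, where $F$ has a nondegenerate form and dimension $h$. An injection with isotropic image satisfies (S).

(3) Let $\beta,\beta'$ be solvable. If $(\beta,\beta')=0$, then their supports agree and $b(\beta)$ vanishes there. So $\beta=m\delta$, which is not solvable by Theorem 2.1 and Lemma 2.2. Hence $-(\beta,\beta')>0$. Take a sum of two non-isomorphic simple orthogonal modules of these dimensions. Then $H=\{\pm1\}^2$, and any nonzero vector in the mixed part of $\mathbf N$ satisfies (S). ∎

### 3.2. Framed modules

A *framed module* of type $(\gamma,f)$ has spaces of dimensions $\gamma_v$, together with spaces $F_v$ of dimensions $f_v$ and maps $I_v:F_v\to X_v$, $J_v:X_v\to F_v$. The term $I_vJ_v$ is added to the relation at $v$. The module is *regular* if it is generated by the images of the $I_v$ and has no nonzero submodule killed by the $J_v$. Equivalently, it is simple on the graph with one new vertex $\infty$, of dimension one, joined to $v$ by $f_v$ edges.

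In an *orthogonal* framed module, $F_v$ has a form of the opposite kind to $X_v$, and $I_v,J_v$ are adjoint. If $U$ is regular of type $(\eta,f)$, then $U\oplus U^\vee$ is regular orthogonal of type $(2\eta,2f)$.

**Lemma 3.2.** Let $\beta$ be solvable. If there is a regular orthogonal framed module of type $(\gamma,f)$ with $f\le b(\beta)$, then $\beta+\gamma$ is solvable.

*Proof.* Apply (S) to $Y\oplus\bigoplus S_v^{\gamma_v}$, with $Y$ simple orthogonal of dimension $\beta$. Up to a trivial summand, the slice is the space of orthogonal framed data of type $(\gamma,b(\beta))$. A regular point has a closed orbit and trivial stabilizer under the isometry groups of the $X_v$. ∎

**Lemma 3.3.** Consider a regular orthogonal framed module of type $(\gamma,f)$ and an odd vertex $u=(i,p)$ beyond which $\gamma$ vanishes. Suppose $F_u=\mathbb Cx\perp\mathbb Cy$, and $J_uPI_u$ does not preserve $\mathbb Cx$ for some path $P$. Then there is a regular orthogonal framed module of type $(\gamma+e_{(i,p+1)},f-e_u)$.

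*Proof.* Regard $\mathbb Cy$ as the space at $(i,p+1)$. The new relation holds because $\mathfrak{so}_1=0$. By hypothesis $y$ is generated from $x$, so the remaining framing generates the module. The other half of regularity follows by duality. ∎

**Proposition 3.4.** Let $\beta$ be solvable and $\alpha=\beta+2\eta$ admissible, with $\eta\ge0$ and $\eta_0\ge2$. Let $Z$ be the component of $\{v:\eta_v\ge2\}$ containing $0$. If $Z$ is not an affine diagram and contains a vertex with $b_v(\beta)\ge2$, then $\alpha$ is solvable.

*Proof.* Put $f=\lfloor b(\beta)/2\rfloor$. Then $f-C\eta=\lfloor b(\alpha)/2\rfloor\ge0$ and $f\cdot\eta\ge2$. Every component of the support of $\eta$ meets the framing. This holds for the central one by hypothesis, and for the others because they have type A. So Theorem 2.1 applies to the graph with the vertex $\infty$.

Case (I) is excluded by the entry $1$ at $\infty$. In case (II), the side containing $0$ would contain $Z$ and $\infty$, leaving a side of type A. In case (III), the affine side would be $Z$. Hence a regular module of type $(\eta,f)$ exists. Double it and apply Lemma 3.2. ∎

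An *elementary move* on two chosen partitions increases $N$ by $2$ as follows. In each of the two, replace a pair $(j,j)$ by $(j+1,j+1)$, or an odd part $p$ by $p+2$. Append $(1,1)$ to all other partitions.

**Proposition 3.5.** Elementary moves preserve solvability.

*Proof.* The two chosen parts determine two vertices. Put dimension one on the path joining them, and a one-dimensional framing at each end. There is a regular module in which every map is nonzero. Double it. At an end belonging to a single odd part, apply Lemma 3.3 to the trivial path, using $0\ne J_uI_u\in\mathfrak{so}_2$. Now use Lemma 3.2. ∎

## 4. Equivariant Bundles on the Plane

### 4.1. The ADHM dictionary

The diagrams $\tilde D_4,\tilde E_7,\tilde E_8,D_\infty$ are the McKay graphs of the following subgroups $\Gamma\subset\mathrm{SL}_2$: the quaternion group, the binary octahedral group, the binary icosahedral group, and the normalizer of a maximal torus $T$. The irreducible representation $\varrho_v$ has dimension $\delta_v$. It is symplectic for even $v$ and orthogonal for odd $v$. We identify vectors on $\Delta$ with virtual representations, and write $C$ for $C_\Delta$.

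A *framed bundle* is a $\Gamma$-equivariant vector bundle on $\mathbb P^2$ with an equivariant identification with $\rho\otimes\mathcal O$ on the line at infinity, for some representation $\rho$.

**Theorem 4.1** (ADHM; [Do], [KN], [Na1, Ch. 2], [Na2, App. A.4]). Regular framed modules of type $(\gamma,f)$ on $\Delta$ correspond to framed bundles $E$ with representation $f$ at infinity, $f-C\gamma$ at the origin, and $c_2(E)=\delta\cdot\gamma$. Orthogonal modules correspond to orthogonal bundles. The correspondence is functorial. It extends to one between modules generated by their framing and framed torsion-free sheaves.

The equivariant statement follows from the ordinary one by functoriality and complete reducibility, so it also holds for the normalizer of $T$. The two representations and $c_2$ determine $\gamma$. For $D_\infty$ the two representations suffice.

Put $m(E)=\bigoplus J_vI_v$. In the usual ADHM notation, $E$ is trivial where $B_1-x$ or $B_2-y$ is invertible. These two open sets cover the line at infinity, and the transition function is
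$$1\pm J(B_2-y)^{-1}(B_1-x)^{-1}I=1\pm\frac{JI}{xy}+\cdots .$$
Thus, up to normalization, $m(E)$ is the obstruction in $H^1(\mathcal O_{\mathbb P^1}(-2))\otimes\operatorname{End}\rho$ to extending the framing to second order. Consequently
$$m(L\otimes L')=m(L)\otimes1+1\otimes m(L'),\qquad m(\operatorname{End}_0L)=\operatorname{ad}m(L).$$

Call $E$ *$\Gamma$-stable* if it has no invariant subsheaf of degree zero and intermediate rank.

**Proposition 4.2.** Let $\alpha$ be admissible with $0<W_\Delta(\alpha)\le4$. Then $\alpha$ is solvable exactly when there is a $\Gamma$-stable orthogonal framed bundle of type $(\alpha|_\Delta,\rho^\infty)$ with the following property. At each vertex $(i,j)$ adjacent to $\Delta$, the corresponding component of $m(E)$ is nilpotent, of type $\mu^i$ with its first $j$ columns removed.

The same statement holds without forms, for simple modules on $\Delta$ with at most one tail attached to each vertex.

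*Proof.* Since $W\le4$, at most one tail is attached to each vertex. A simple module restricts to a regular framed module on $\Delta$, whose framing spaces are the first spaces of the tails. The rest of each tail is recovered from the images of the powers of $m(E)$, as in Lemma 2.2.

Conversely, build the tails in this way from a regular framed module. A submodule is zero if it misses the framing, and is everything if it contains the framing. So the module fails to be simple exactly when there is a framed submodule with proper nonzero framing.

Such a submodule may be taken to be generated by its framing, and it then gives an invariant subsheaf of degree zero. In the other direction, a saturated subsheaf of degree zero is locally free. It restricts at infinity to a trivial subbundle, so it gives a framed submodule by functoriality. ∎

We need three remarks on stability. A nontrivial $\Gamma$-stable bundle $L$ of rank two has no sections, so it is stable in the ordinary sense. Then $\operatorname{End}_0L$ is self-dual without sections, so it is stable too. Finally, suppose $L,L'$ are stable and not isomorphic. Then $L\otimes L'$ is stable, because it is self-dual and neither it nor its exterior square $\operatorname{End}_0L\oplus\operatorname{End}_0L'$ has a section.

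**Proposition 4.3.** Tuples satisfying (E1) are not solvable.

*Proof.* If $W=0$, an admissible vector is a multiple of $\delta$, and these are not solvable. If $W=1$ or $2$, an orthogonal bundle of rank $W$ on $\mathbb P^2$ is a sum of line bundles. Being framed, it is trivial, so $\alpha|_\Delta=0$. ∎

### 4.2. Finite groups

Let $\Delta$ be any affine diagram. Suppose $\tau,\tau'\ge0$ satisfy $\tau-\tau'\in C\mathbb Z^\Delta$ and $\delta\cdot\tau\ge2$. Theorem 2.1 gives:

> **(F)** For every sufficiently large solution $\eta$ of $\tau-C\eta=\tau'$, there is a regular framed module of type $(\eta,\tau)$.

For representations, the condition $\tau-\tau'\in C\mathbb Z^\Delta$ says that the dimensions and determinants agree.

Now let $\Delta$ be $\tilde D_4$, $\tilde E_7$ or $\tilde E_8$. Apply the operations $L\oplus L^\vee$, $\chi\otimes\operatorname{End}_0L$, $L\otimes L'$ and $\operatorname{Sym}^4L$ to the bundles given by (F), whenever the result is orthogonal, and add trivial bundles. Here $\chi$ is a character. Write $\rho\sim\rho'$ if a chain of such orthogonal bundles leads from $\rho$ to $\rho'$, each step going from infinity to the origin. This is an equivalence relation, and it preserves determinants.

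Let $\omega$ be the standard representation of $\Gamma$, and write $\operatorname{Ad}$ for $\operatorname{End}_0$.

**Lemma 4.4.** Let $\rho,\rho'$ be orthogonal representations of dimension at least $3$. Then $\rho\sim\rho'$ exactly when $\rho-\rho'=C\gamma$ for some $\gamma$ that is even at the odd vertices.

*Proof.* The condition is necessary by Theorem 4.1. For the converse, symplectic irreducibles occur in pairs and have trivial determinant, so each pair is equivalent to a trivial representation. We reduce the remaining summands to a normal form.

*Type $\tilde D_4$.* Let $m_0,\dots,m_3$ be the multiplicities of the characters $\chi_0=\mathbf 1,\chi_1,\chi_2,\chi_3$. Subtracting $C\gamma$ preserves the differences $m_a-m_0$ modulo $4$. For distinct indices we have
$$3\chi_a\sim\chi_b+\chi_c+\chi_d,\qquad 2\chi_a+2\chi_b\sim2\chi_c+2\chi_d.$$
Maximizing $m_0$ makes $(m_1,m_2,m_3)$ a permutation of $000$, $100$, $110$, $200$ or $210$. No two of these sixteen triples differ by a multiple of $(1,1,1)$ modulo $4$. So the normal form is unique.

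*Type $\tilde E_7$.* The orthogonal irreducibles are $\mathbf 1$, a character $\epsilon$, a two-dimensional $\pi$ of determinant $\epsilon$, $\operatorname{Ad}\omega$ and $\epsilon\operatorname{Ad}\omega$. Subtracting $C\gamma$ preserves $m_\epsilon+m_\pi+3m_{\epsilon\operatorname{Ad}\omega}$ modulo $4$. We have
$$\operatorname{Ad}\omega\sim3\cdot\mathbf 1,\quad \pi+\epsilon\sim\mathbf 1+2\epsilon,\quad 2\pi\sim2\cdot\mathbf 1+2\epsilon,\quad 4\epsilon\sim4\cdot\mathbf 1,$$
together with their twists by $\epsilon$. These lead to the unique normal form $a\mathbf 1+a'\epsilon$ with $a'\le3$.

*Type $\tilde E_8$.* Let $\omega'$ be the other two-dimensional irreducible. The nontrivial orthogonal irreducibles are $\operatorname{Ad}\omega$, $\operatorname{Ad}\omega'$, $\omega\otimes\omega'$ and $\operatorname{Sym}^4\omega$. Each is equivalent to a trivial representation. ∎

**Proposition 4.5.** Tuples in (E2) are not solvable. For large $N$, every other admissible tuple with $W_\Delta=3$ for an affine diagram $\Delta$ is solvable.

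*Proof.* The level $W_{\tilde E_6}$ is even, so that type does not occur. Twist $\rho^\infty$ and $\rho^0$ by their common determinant. By Lemma 4.4, they then lie in one of the following classes.

- $\tilde D_4$: $\{3\cdot\mathbf 1,\operatorname{Ad}\omega\}$ or $\{\operatorname{Ad}(\mathbf 1+\chi_a)\}$ with $a\neq0$.
- $\tilde E_7$: $\{3\cdot\mathbf 1,\operatorname{Ad}\omega\}$ or $\{\operatorname{Ad}(\mathbf 1+\epsilon),\operatorname{Ad}\pi\}$.
- $\tilde E_8$: $\{3\cdot\mathbf 1,\operatorname{Ad}\omega,\operatorname{Ad}\omega'\}$.

Choose $\tau$ with $\operatorname{Ad}\tau=\rho^\infty$. A framed $\mathrm{SO}_3$-bundle has $w_2=0$, since $w_2$ is detected on a line. So it is $\operatorname{End}_0L$ for a framed $L$ of rank two. Framed bundles have no nontrivial automorphisms. Hence the action of $\Gamma$ lifts uniquely to $L$, with $\tau$ at infinity.

Let $\tau'$ be the representation of $L$ at the origin. Define $c(\tau,\tau')=\delta\cdot\eta\bmod|\Gamma|$, where $\tau-\tau'=C\eta$. Since $c_2(\operatorname{End}_0L)=4c_2(L)$, solvability implies
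$$c_2:=\delta\cdot\alpha|_\Delta\equiv4c(\tau,\tau')\pmod{4|\Gamma|} \tag{4.1}$$
for some lift $\tau'$ of $\rho^0$ with $\det\tau'=\det\tau$.

Conversely, assume (4.1), and choose $\eta$ with $4\delta\cdot\eta=c_2$. Attach to each vertex $v$ a new vertex of dimension $\tau_v$. For large $N$, Theorem 2.1 gives a simple module on this graph; case (III) is excluded because $\dim\tau=2$. This module is a stable bundle $L$ with $m(L)=0$. Apply Proposition 4.2 to $\operatorname{End}_0L$, twisted back, and then Lemma 2.3. So $\alpha$ is solvable.

It remains to evaluate (4.1). The function $c$ is additive along chains and invariant under twisting by characters. Solving $\tau-\tau'=C\eta$ gives $c(2\cdot\mathbf 1,\omega)=1$ in all types, and
$$
\begin{array}{lll}
\tilde D_4:& c(2\cdot\mathbf 1,2\chi_a)=0,& c(\mathbf 1+\chi_1,\chi_2+\chi_3)=4,\\
\tilde E_7:& c(2\cdot\mathbf 1,2\epsilon)=24,& c(\mathbf 1+\epsilon,\pi)=16,\\
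\tilde E_8:& c(2\cdot\mathbf 1,\omega')=49.
\end{array}
$$

For fixed $\rho^\infty,\rho^0$, the possible restrictions $\alpha|_\Delta$ differ by multiples of $2\delta$. So each lift $\tau'$ accounts for every second one. In the second class for $\tilde D_4$ and the first class for $\tilde E_7$, there are two lifts whose values of $c$ differ by $|\Gamma|/2$. There (4.1) always holds.

In the other classes $c$ does not depend on the lift. Since $\rho^\infty$ is supported at the ends of the legs, there are $4+4+6$ pairs $(\rho^\infty,\rho^0)$ up to symmetry. These are the rows of Table 1, and the listed values of $c_2$ and $c$ give the excluded residue classes. The permitted replacements correspond to the nonzero nilpotent orbit of $\mathfrak{so}_3$ in a tail. ∎

### 4.3. The diagram $D_\infty$

The characters $\mathbf 1,\epsilon$ sit at $(1,1),(2,1)$. Put $\sigma_c=\operatorname{Ind}_T^\Gamma z^c$. Then $\sigma_1$ sits at $0$, and $\sigma_{j+1}$ sits at $(3,j)$.

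**Lemma 4.6.** A nontrivial framed bundle $L$ of rank two has representation $\sigma_c$ at the origin for some $c\ge2$. A nontrivial $\Gamma$-stable one with $\tau$ at infinity exists exactly for the following $c$.

1. For $\tau=2\cdot\mathbf 1$ and $m(L)=0$: odd $c\ge7$.
2. For $\tau=2\cdot\mathbf 1$ and $m(L)$ nonzero nilpotent: odd $c\ge5$.
3. For $\tau=\mathbf 1+\epsilon$ and $m(L)=0$: even $c\ge4$.

*Proof.* Let $(\eta,\tau)$ be the type of $L$. A nonzero regular module with framing of dimension two has $\eta_0>0$, with one possible exception: $\tau=2\chi$ and $\eta$ is the coordinate vector at the character $\chi$. That bundle has $\sigma_1$ at the origin. We include it, with $c=1$, in the first assertion; it is excluded by the inequalities below. When $\eta_0>0$, the vector $\tau-C\eta$ is positive at the first vertex of the long leg beyond the support, so it equals some $\sigma_c$.

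Put $n=c-1$. Then $\eta_0=n$ and $\eta_{(3,j)}=n-j$ for $j\le n$. The two short entries are $(n+2)/2,\ n/2$ in cases (1) and (2), and both are $(n+1)/2$ in case (3).

Attach tails as in Proposition 4.2: a tail $(2)$ in case (1), a tail $(2,1)$ in case (2), and two tails $(1)$ in case (3). The inequalities $b\ge0$ become $n\ge6$, $n\ge4$ and $n\ge3$. Cases (I) and (III) of Theorem 2.1 do not occur, because consecutive entries on the long leg differ by one. ∎

We have $\operatorname{Ad}\sigma_c=\epsilon+\sigma_{2c}$. So the bundles $\operatorname{End}_0L$ from cases (1) and (3) show that these triples are solvable:
$$
\begin{aligned}
B(N)&=([2^*,1],[3^3,2^*],[N]), && N\equiv1\ (4),\ N\ge13,\\
B'(N)&=([3^2,2^*,1],[3,2^*],[N]), && N\equiv3\ (4),\ N\ge7.
\end{aligned}\tag{4.2}
$$

If $\ell_3$ is the number of parts of $\mu^3$, then
$$W_{D_\infty}=b_{(1,1)}+b_{(2,1)}+2b_0+2\ell_3 .$$
In particular, the only admissible tuples with $W_{D_\infty}\le2$ are $([3,2^*],[3,2^*],[N])$.

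**Proposition 4.7.** Tuples in (E3) are not solvable. For large $N$, every other admissible tuple with $W_{D_\infty}=4$ and $\mu^3=[p,p']$ is solvable.

*Proof.* The first two partitions have no part $1$, so $2r_i=N+r_i^{(2)}$ for $i=1,2$. Hence $r_1^{(2)}$ and $r_2^{(2)}$ are even and congruent modulo $4$. Up to symmetry, $\rho^\infty$ is one of
$$(\mathbf 1+\epsilon)\otimes(\mathbf 1+\epsilon),\qquad(2\cdot\mathbf 1)\otimes(2\cdot\mathbf 1),\qquad(2\cdot\mathbf 1)\otimes\sigma_1 .$$
These give the shapes in (E3), with $p-p'$ unrestricted. In the first case $p-p'\equiv0\pmod4$. In the other two, $p=p'$ or $p-p'\equiv2\pmod4$.

As in rank three, a framed $\mathrm{SO}_4$-bundle lifts to the spin group. Thus $E=L\otimes L'$ equivariantly, with the displayed factors at infinity. The $T$-weights of $E$ at the origin are $\pm(p+1),\pm(p'+1)$. We may therefore label the factors so that their weights there are $\pm(N/2+1)$ and $\pm(p-p')/2$.

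If $E$ is $\Gamma$-stable, then so is $L'$. In the first two cases $L'$ must be nontrivial, and Lemma 4.6 gives:

- $p-p'\ge8$ for the first shape;
- $p-p'\ge14$ for the second shape, where $m(E)=0$;
- $p-p'\ge10$ for the third shape.

In the last case, $p=p'$ would make the $T$-weights of $L'$ at the origin zero. Then $L'$ is a trivial bundle with a reducible representation, and is not $\Gamma$-stable.

Conversely, choose a stable $L$ with $c=N/2+1$ and $m(L)=0$. For the first three shapes, take $L'$ with the smallest $c$ in Lemma 4.6(3), (1) and (2) respectively. Then $L\otimes L'$ is stable.

For the last shape take $L'=\sigma_1\otimes\mathcal O$, which gives $p-p'=2$. The proper saturated nonzero subsheaves of degree zero in $L\otimes\sigma_1$ come from lines in $\sigma_1$, and no line is invariant. So this bundle is $\Gamma$-stable.

Lemma 2.3 gives all remaining tuples. ∎

Together with Lemma 2.2, this proves Theorem 1.2(1).

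## 5. Tuples with Bounded Support

**Proposition 5.1.** Let $\alpha$ be admissible and let $\Delta$ be affine. Assume $W_\Delta(\alpha)\ge4$, or $W_\Delta(\alpha)\ge2$ in type $\tilde E_6$. Then $\alpha+2m\delta$ is solvable for all large $m$.

*Proof.* By Lemma 2.3 we may assume that $\alpha$ vanishes beyond the set $\partial\Delta$ of vertices adjacent to $\Delta$.

Let $U$ be a simple module of dimension $\delta$. In type $\tilde E_6$ it is not self-dual, because $\delta_0$ is odd and $d(\delta)=0$. In the other types it is symplectic. Otherwise the slice at $U\oplus U^\vee$ would have a weight space of dimension $d(\delta)=-2$.

*Step 1: a first solution.* Take
$$X=\bigoplus_{j=1}^M(U_j\oplus U_j^\vee)\oplus\bigoplus_{u\in\partial\Delta}S_u^{\alpha_u},$$
with general simple modules $U_j$ of dimension $\delta$. Let $K$ be the product of the isometry groups at $\partial\Delta$. It acts faithfully on the space $F=\bigoplus_uX_u^{\oplus-(\delta,e_u)}$, of dimension $W$.

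Outside type $\tilde E_6$, we have $H=\mathrm{Sp}_2^M\times K$, the space $F$ is orthogonal, and the slice contains $\operatorname{Hom}(\mathbb C^2,F)^M$. Choose isotropic injections $\phi_j$ so that the elements $x_j=\phi_j\phi_j^*$ span $\mathfrak{so}(F)$ and occur in opposite pairs.

In type $\tilde E_6$, we have $H=(\mathbb C^*)^M\times K$, and the slice contains $(F\oplus F^*)^M$. Choose nonzero $f_j,g_j$ with $g_j(f_j)=0$, so that the elements $x_j=f_j\otimes g_j$ span $\mathfrak{sl}(F)$ and occur in opposite pairs.

In both cases the moment map vanishes and the $x_j$ act irreducibly on $F$. A one-parameter subgroup having a limit at our point is therefore trivial in $K$, and then in the other factors. Likewise the stabilizer is $\{\pm1\}$. By (S),
$$\beta=2M\delta+\sum_{u\in\partial\Delta}\alpha_ue_u$$
is solvable. It satisfies $b(\beta)|_\Delta=\rho^\infty$.

*Step 2: changing $\rho^\infty$ into $\rho^0$.* Outside type $\tilde E_6$, Lemmas 4.4 and 3.2 give a solvable $\beta'$ that agrees with $\alpha$ off $\Delta$ and has $b(\beta')|_\Delta=\rho^0$. Then $\beta'-\alpha$ is a multiple of $\delta$. It is an even multiple, since $\delta$ has an entry $1$ at an odd vertex.

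In type $\tilde E_6$, write $f\xrightarrow{\gamma}f-C\gamma$ when a regular orthogonal framed module of type $(\gamma,f)$ exists. Let $a$ be an end of $\Delta$ and $a'$ its neighbour. We claim that
$$2e_a\xrightarrow{\ e_a\ }e_{a'}\xrightarrow{\ \delta\ }e_{a'}\xrightarrow{\ 2\delta-e_a\ }2e_a. \tag{5.1}$$

- The first arrow is given by a nonzero vector in a symplectic plane.
- For the second, build two legs from nilpotent $A_1,A_2\in\mathfrak{so}_3$ with nonzero semisimple sum. Put $\operatorname{im}(A_1+A_2)$ at $a'$. The relation there is solved by an isomorphism from an orthogonal framing plane. Apply Lemma 3.3.
- For the third, regard the space at $a$ in $U\oplus U^\vee$ as a framing. Since $U\not\cong U^\vee$, some loop at $a$ acts on the two summands by different scalars. Apply Lemma 3.3.

Write $\rho^\infty=2f$. Replacing each $e_{a'}$ in $\rho^0$ by $2e_a$ gives a vector $2f'$. The cokernel of $C$ is $\mathbb Z\oplus\mathbb Z/3$, so $f-f'\in C\mathbb Z^\Delta$. Let $f''$ be obtained from $f'$ by replacing each $e_0$ by the sum of the three ends. It lies in the same class.

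If $W=2$, then $f=f'=f''$. Otherwise, doubling (F) gives $2f\to2f''\to2f'$. The first arrow of (5.1) then leads to $\rho^0$. At $2f''$ we may insert the whole loop (5.1), which adds $3\delta$. So again we reach a solvable $\beta'\in\alpha+2\mathbb Z\delta$.

*Step 3.* By Lemma 3.1(2), we may add $2\delta$ to $\beta'$ repeatedly. ∎

**Proposition 5.2.** A finite subgraph of $Q$ supports only finitely many admissible tuples that are neither solvable nor exceptional.

*Proof.* Suppose there is an infinite sequence $\alpha^{(j)}$ of such tuples. By Proposition 4.5, we may assume that each satisfies the level hypothesis of Proposition 5.1 for every affine diagram. Pass to a subsequence in which each coordinate has constant parity, and is either constant or strictly increasing.

The increasing coordinates form a connected subgraph $Z$ containing $0$. It is not a Dynkin diagram, since otherwise $b\ge0$ would bound these coordinates. So $Z$ contains an affine diagram $\Delta$.

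If $Z=\Delta$, then $\rho^\infty$ is constant and $\rho^0$ takes finitely many values. A subsequence therefore has the form $\alpha+2m_j\delta$, contradicting Proposition 5.1.

If $Z\ne\Delta$, fix $m\geq1$ such that $\beta=\alpha^{(1)}+2m\delta$ is solvable. A vertex of $Z\setminus\Delta$ adjacent to $\Delta$ has $b_v(\beta)\ge2$. For large $j$, the vector $(\alpha^{(j)}-\beta)/2$ is integral, supported on $Z$, and at least $2$ there. Proposition 3.4 gives a contradiction. ∎

## 6. Proof of the Main Theorem

*Proof of Theorem 1.2(2).* Suppose that, for infinitely many $N$, some admissible $\alpha$ is neither solvable nor exceptional. For each such $N$, choose one with the least number $k$ of nontrivial partitions, and then minimal for $\le$. By Proposition 5.2, no subsequence has both $k$ and the parts bounded. We pass to subsequences freely.

Admissible exceptional tuples are of two kinds. Those attached to affine diagrams have $k\le4$ and all parts at most $9$. The others, which we call *dihedral*, are $([3,2^*],[3,2^*],[N])$ and those in (E3). In a dihedral tuple, $\mu^3$ has at most two parts and the other partitions have parts at most $5$.

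**Step 1: $b_0(\alpha)=0$ and all partitions are balanced.**

Otherwise we can replace one partition by an adjacent smaller orthogonal partition and remain admissible. The result $\alpha'$ is not solvable by Lemma 2.3, so it is exceptional by minimality. By the classification of minimal degenerations [KP, §3], each coordinate drops by at most $2$. Since the support of $\alpha$ is unbounded, $\alpha'$ is dihedral.

If $b_0(\alpha)>0$, replace $\mu^3$ by the balanced partition with two more parts. For large $N$ this gives a smaller admissible tuple that is not exceptional, a contradiction. So $\alpha$ and $\alpha'$ have the same ranks $r_i$.

If they also have the same level $W_{D_\infty}$, then $\alpha$ is exceptional or solvable by Proposition 4.7. Hence $\alpha_v>\alpha'_v$ for $v=(1,2)$ or $(2,2)$. Then $\alpha\ge\bar\alpha+e_v$, where $\bar\alpha$ is the balanced tuple with the same ranks.

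For odd $N$, the tuple $\bar\alpha+e_v$ is $B'(N)$. For even $N$, we have $\bar\alpha=2\eta$, where $\eta$ is the dimension of a simple module and $b_v(\eta)$ is large. So $\bar\alpha+e_v$ is solvable by Lemma 3.1(2), with $Y=S_v$. In both cases Lemma 2.3 gives a contradiction.

**Step 2: $N$ is odd.**

Suppose $N=2n$. Then $\alpha=2\eta$, where $\eta$ is a tuple of balanced partitions of $n$ with ranks $t_i$ adding up to $2n$. Its support is unbounded, so a simple module of dimension $\eta$ exists. By Lemma 3.1(1), $d(\eta)\le1$.

By (2.1), $2d(\eta)=\sum D_i$, where a partition $[(j+1)^x,j^y]$ contributes $xy$ minus its number of even parts. A contribution is negative only for a rectangle with even parts. Such a rectangle has $t_i\ge n/2$, so the negative contributions total at least $-2n$. A nontrivial partition with $t_i\le n/4$ contributes $t_i(n-2t_i-1)\ge n/2-1$. Hence $k$ is bounded and each $D_i$ is $O(n)$.

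We may assume that each $t_i/n$ converges. If the limit is less than $1$, then $\min(x,y)$ is bounded, so the limit is $1-1/j$ for some $j\geq1$. The parts are unbounded, so one limit is $1$, say for $i=3$. The remaining limits add up to $1$. Put $\ell_i=n-t_i$.

If another limit is $1$, say for $i=2$, then the remaining ranks add up to $\ell_2+\ell_3=o(n)$. Thus $2d(\eta)\ge(\ell_2+\ell_3)(n-o(n))$, which is impossible.

So the limits for $i=1,2$ are $1/2$, and those for $i\ge4$ are $0$. Put $a_i=2t_i-n$. For $i=1,2$, the contribution $D_i$ is $|a_i|-1$ times the number of parts $2$. Put
$$w=|a_1|+|a_2|+2\sum_{i\ge4}t_i\ \ge\ a_1+a_2+2\sum_{i\ge4}t_i=2\ell_3 .$$
Then $2d(\eta)\ge w(n/2-o(n))-n-w/2$. For large $n$ this forces $w=2$, $\ell_3=1$ and $a_1,a_2\ge0$. So $\alpha$ lies in (E3) with $p=p'$, a contradiction.

**Step 3: $k=3$.**

Write $N=2m+1$, suppose $k\ge4$, and let $r\ge r'$ be the two smallest ranks. Then $r+r'\le N-1$. Equality would force $k=4$ and all ranks within $2$ of $N/2$, so the support would be bounded. Thus $r+r'\le N-3$.

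We merge these two orbits, following Kostov's reduction for $\mathfrak{gl}_N$. For a set $P$ of simple roots of $B_m$, the sum $e_P$ of their root vectors has rank $2|P|$. We choose disjoint sets $P,P'$ representing the two balanced orbits.

- If $r\le m$, take $P$ among the odd nodes and $P'$ among the even nodes of $\{1,\dots,m-1\}$. In this case $e_{P\cup P'}$ has a Jordan block of size $1$.
- If $r>m$, take any $P$ giving the balanced partition. That partition has no part $1$, so the complement of $P$ consists of pairwise non-adjacent long roots. Choose $P'$ there.

Replace the two orbits by the orbit of $e_P+e_{P'}$. An irreducible solution for the new tuple would split into one for $\alpha$. So the new tuple is exceptional, by minimality of $k$. By unboundedness it is $([3,2^*],[3,2^*],[N])$.

The merged rank is at most $N-3$, so the merged partition is $[3,2^*]$, of rank $m+1$. Then $r\le m$, and the merged partition has a part $1$. This is a contradiction.

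**Step 4: odd balanced triples.**

Let $\ell_1\ge\ell_2\ge\ell_3$ now be the numbers of parts of $\alpha$. They are odd, they add up to $N$, and $\ell_3/N\to0$.

Suppose $\ell_1\ge\ell_2+\ell_3+3$. Then the first partition has at least three parts $1$, and we can undo an elementary move on the other two. By Proposition 3.5 and Lemma 2.3, the balanced triple $(\ell_1-2,\ell_2,\ell_3)$ is not solvable either. We call this *lowering* $\ell_1$. There are three cases.

*(a) $\ell_2$ and $\ell_3$ are constant.* Start from Lemma 2.4. Moves on partitions 2 and 3 add parts $1$ to the first partition. Moves on partitions 1 and 3, or 1 and 2, can turn $(1,1)$ into $(2,2)$ in the first partition while adding two parts to the remaining one.

In this way we reach a solvable triple whose first partition is $[2^{\ell_2+\ell_3},1^*]$. The other two have $\ell_2$ and $\ell_3$ parts, and each consists of one odd part and equal pairs. Further moves on partitions 2 and 3 reach the balanced triple for every large odd $N$. This is a contradiction.

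*(b) $\ell_2\to\infty$ and $\ell_2/\ell_3$ is bounded.* Lower $\ell_1$ to $2(\ell_2+\ell_3)+1$. The resulting triples have bounded parts and unbounded size. They are not exceptional, since the number of parts $1$ in the first partition tends to infinity. This contradicts Proposition 5.2.

*(c) $\ell_2/\ell_3\to\infty$.* Lower $\ell_1$ as far as possible, and let $\alpha$ and $N$ denote the result. Put $a_i=N-2\ell_i$. Then $-1\le a_1\le a_2$ and $a_1+a_2=2\ell_3=o(N)$. The first partition is $[2^*,1]$ if $a_1=-1$, and $[3^{a_1},2^*]$ otherwise. The second is $[3^{a_2},2^*]$.

If $\ell_3=1$, then either $\alpha=B(N)$, which is solvable, or $a_1=a_2=1$. In the latter case no lowering took place, and the original tuple was exceptional.

So $\ell_3\ge3$ and $a_2\ge3$, with $a_2\ge7$ when $a_1=-1$. Let $p$ be the part of odd multiplicity in $\mu^3$. Then $p\to\infty$ and $p\le N/3+1$. Define $\beta$ as follows.

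| | $a_1=-1$ | $a_1\ge1$ |
|---|---|---|
|$p\equiv1\ (4)$|$[2^*,1],[3^3,2^*],[p]$|$[3,2^*,1^2],[3^3,2^*],[p]$|
|$p\equiv3\ (4)$|$[2^*,1^3],[3^5,2^*],[p]$|$[3,2^*],[3^3,2^*,1^2],[p]$|

The entries of the first row dominate $B(p)$. Those of the second row come from $B(p-2)$ by an elementary move. So $\beta$ is solvable.

We have $\beta\le\alpha$. Corresponding partitions have the same parts of odd multiplicity, so $\alpha-\beta=2\eta$ with $\eta$ integral. The set $Z$ of Proposition 3.4 contains $(1,1)$, $(2,1)$ and an arbitrarily long piece of the third leg. So it is not affine.

For the upper left entry, $Z$ also contains $(2,2)$, where $b(\beta)\ge2$. For the other entries, $b(\beta)\ge2$ at $(1,1)$ or $(2,1)$. Proposition 3.4 shows that $\alpha$ is solvable, which is the final contradiction. ∎

*Proof of Corollary 1.3.* (1) A solution has no nonzero invariant isotropic subspace exactly when it is an orthogonal sum of pairwise non-isomorphic irreducible solutions. At most one summand has dimension one. By Lemma 3.1(3), the Jordan types of the sum of the others form a solvable tuple. The converse is immediate.

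(2) Take an irreducible solution $(A_i)$ and the connection $d-\varepsilon\sum A_i\,dz/(z-z_i)$. Its monodromy lies in $\mathrm{SO}_N$ and has product one. The residues are nonresonant, so the local monodromies are conjugate to $\exp(2\pi\sqrt{-1}\,\varepsilon A_i)$. They equal $1+2\pi\sqrt{-1}\,\varepsilon A_i+O(\varepsilon^2)$, so they are irreducible for small $\varepsilon\ne0$. ∎

## References

[Al] V. Alekseev, *Finiteness of logarithmic Hitchin systems of fixed dimension*, arXiv:2612.31252.

[CB1] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001), 257–293.

[CB2] W. Crawley-Boevey, *On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero*, Duke Math. J. 118 (2003), 339–352.

[CB3] W. Crawley-Boevey, *Normality of Marsden–Weinstein reductions for representations of quivers*, Math. Ann. 325 (2003), 55–79.

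[CBH] W. Crawley-Boevey and A. Hubery, *The Deligne–Simpson problem*, arXiv:2509.11998.

[CBS] W. Crawley-Boevey and P. Shaw, *Multiplicative preprojective algebras, middle convolution and the Deligne–Simpson problem*, Adv. Math. 201 (2006), 180–208.

[Do] S. K. Donaldson, *Instantons and geometric invariant theory*, Comm. Math. Phys. 93 (1984), 453–460.

[He] L. Hennecart, *The Deligne–Simpson problem via 2-Calabi–Yau categories*, arXiv:2604.06991.

[KN] P. B. Kronheimer and H. Nakajima, *Yang–Mills instantons on ALE gravitational instantons*, Math. Ann. 288 (1990), 263–307.

[Ko] V. P. Kostov, *On some aspects of the Deligne–Simpson problem*, arXiv:math/0005016.

[KP] H. Kraft and C. Procesi, *On the geometry of conjugacy classes in classical groups*, Comment. Math. Helv. 57 (1982), 539–602.

[LB] L. Le Bruyn, *Simple roots of deformed preprojective algebras*, preprint, 2001.

[Lo] I. V. Losev, *Symplectic slices for actions of reductive groups*, Sb. Math. 197 (2006), 213–224.

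[Na1] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, Amer. Math. Soc., 1999.

[Na2] H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, I*, Adv. Theor. Math. Phys. 20 (2016), 595–669.

[Sh] C. Shu, *The tame Deligne–Simpson problem*, arXiv:2509.11841.

[Si] C. Simpson, *Products of matrices*, CMS Conf. Proc. 12 (1991), 157–185.

[We] X. Wen, *Moduli spaces of homologically trivial parabolic (Higgs) bundles on the projective line and an application to the Deligne–Simpson problem*, arXiv:2101.01913.
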